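\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Add}[Thm]{Addendum}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\dee}{\partial}
\newcommand{\lam}{\lambda}
\newcommand{\Tt}{\widetilde T}
\numberwithin{equation}{section}

\begin{document}

\title[Decomposition into CR and dual CR parts]{A short proof of the decomposition theorems for CR and projective dual CR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrett and Grundmeier found tangential differential equations that single out the sums of a CR function and a projective dual CR function on a strongly $\C$-convex hypersurface in $\C^n$. The equations have order three for $n=2$ and order two for $n>2$. We derive both characterizations from one elementary criterion: $u$ is such a sum exactly when $du=\sum a_j\,dz_j+\sum b_j\,dw_j$ with the $a_j$ CR and the $b_j$ dual-CR, where the $w_j$ are the dual coordinates. The argument also removes a non-vanishing hypothesis from the second order result.
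\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $S\subset\C^n$, $n\ge2$, be a smooth real hypersurface, compact or not. We suppose that $S$ is \emph{strongly $\C$-convex}: near each of its points, some projective transformation makes it strongly convex. In particular the Levi form of $S$ is definite.

Write $\xi\cdot\eta=\sum_j\xi_j\eta_j$. For a real local defining function $\rho$ of $S$, put $\rho_z=(\dee\rho/\dee z_1,\dots,\dee\rho/\dee z_n)$. As in \cite[\S3 and \S5]{BG2}, we assume throughout that the complex tangent hyperplanes of $S$ miss the origin, that is,
\begin{equation}\label{E:origin}
z\cdot\rho_z\ne0\quad\text{on }S.
\end{equation}
The \emph{dual coordinates}, in terms of which the theorems below are stated, are then given by
\begin{equation}\label{E:w}
w=(w_1,\dots,w_n)=\frac{\rho_z}{z\cdot\rho_z}.
\end{equation}
They are smooth on $S$, do not depend on $\rho$, and satisfy $z\cdot w=1$. The CR structure on $S$ that makes every $w_j$ a CR function is the \emph{projective dual} structure (see \cite[\S6]{Bar}), and its CR functions are called \emph{dual-CR}.

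All functions in this paper are smooth and complex-valued. Call $u$ \emph{decomposable} if $u=f+g$ with $f$ CR and $g$ dual-CR. On the unit sphere $w=\bar z$, and the decomposable functions are locally the traces of pluriharmonic functions. Our purpose is to give a short, self-contained proof of the following two theorems of Barrett and Grundmeier \cite{BG2}. (The tangential vector fields appearing in them are defined in \eqref{E:fields} and \eqref{E:Tt}, with $X=X_{12}$ and $T=T_{12}$ when $n=2$.)

\begin{ThmA}
Let $S\subset\C^2$ be simply-connected and strongly $\C$-convex. Then $u\colon S\to\C$ is decomposable if and only if $XXTu=0$ and $TTXu=0$.
\end{ThmA}

The circular case had been treated earlier in \cite{BG1}.

For $n>2$ second order equations suffice. The result is stated in \cite{BG2} under the hypothesis
\begin{equation}\label{E:star}
s_{jk}:=z_jw_j+z_kw_k\ne0\quad\text{for }1\le j,k\le n.\tag{$\star$}
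\end{equation}
(Taking $j=k$ shows that no $z_j$ vanishes.)

\begin{ThmB}
Let $S\subset\C^n$, $n>2$, be simply-connected and strongly $\C$-convex, and assume \eqref{E:star}. Then $u\colon S\to\C$ is decomposable if and only if $X_{jk}\Tt_{jk\ell}u=0$ whenever $j,k,\ell$ are distinct.
\end{ThmB}

We will see in Addendum \ref{A:star} that \eqref{E:star} can be deleted with no change in the equations.

The idea is to write $du=a\cdot dz+b\cdot dw$, using all $2n$ differentials although they satisfy one linear relation. If $a$ is CR and $b$ is dual-CR, then the two summands are closed for a reason of dimension alone, and their primitives decompose $u$. The equations in both theorems are conditions on the first derivatives of $a$ and $b$, and the product rule is enough to read them off.

We establish this criterion in \S\ref{S:exp}. Theorem A is deduced from it in \S\ref{S:two} and Theorem B in \S\ref{S:higher}. In \S\ref{S:earlier} we recall the history of the problem and say which ideas come from earlier work.

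\section{Expansions in $dz$ and $dw$}\label{S:exp}

Vectors and forms are complex and live on $S$. Vector fields act componentwise on $\C^n$-valued functions, and such a function is called CR or dual-CR when all its components are. We write $e_1,\dots,e_n$ for the standard basis of $\C^n$, and $\xi^\perp=\{\eta\in\C^n\colon\xi\cdot\eta=0\}$.

\begin{Lem}\label{L:iso}
At each $p\in S$, the map $V\mapsto(Vz,Vw)$ is an isomorphism from $T_pS\otimes\C$ onto the hyperplane $\{(\xi,\eta)\in\C^{2n}\colon w\cdot\xi+z\cdot\eta=0\}$.
\end{Lem}

\begin{proof}
The image lies in this hyperplane because $z\cdot w=1$. Both spaces have dimension $2n-1$, so it is enough to check injectivity. If $Vz=0$ then $V=\sum_k\bar v_k\,\dee/\dee\bar z_k$ with $\rho_z(p)\cdot v=0$. For any $\xi\in\C^n$ with $\rho_z(p)\cdot\xi=0$, differentiation of \eqref{E:w} at $p$ gives
\[
\xi\cdot Vw=\frac1{z\cdot\rho_z}\sum_{j,k}\frac{\dee^2\rho}{\dee z_j\dee\bar z_k}\,\xi_j\bar v_k.
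\]
The Levi form is non-degenerate, so $Vw=0$ forces $v=0$.
\end{proof}

Consider the bundles
\[
H''=\{V\colon Vz=0\},\qquad H'=\{V\colon Vw=0\}.
\]
\emph{The letter $X$ will always denote a section of $H''$, and $T$ a section of $H'$.} By Lemma \ref{L:iso}, the maps $X\mapsto Xw$ and $T\mapsto Tz$ identify $H''$ with $z^\perp$ and $H'$ with $w^\perp$, and $H'\oplus H''$ has codimension one in $TS\otimes\C$. In particular, for $j\ne k$ there are unique smooth vector fields $X_{jk}$, $T_{jk}$ with
\begin{equation}\label{E:fields}
\begin{aligned}
X_{jk}z&=0,&\qquad X_{jk}w&=z_ke_j-z_je_k,\\
T_{jk}w&=0,&\qquad T_{jk}z&=w_ke_j-w_je_k.
\end{aligned}
\end{equation}

The $(0,1)$-bundle of the standard CR structure is $H''$. That of the dual structure has rank $n-1$ and annihilates $w$, so it is $H'$. Thus $f$ is CR if and only if $Xf=0$ for all $X$, that is, if and only if $df$ is a combination of the $dz_j$. The same holds for dual-CR functions, with $T$ and the $dw_j$.

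In dual form, Lemma \ref{L:iso} says that the $dz_j$ and $dw_j$ together span each cotangent space, subject to the single relation $w\cdot dz+z\cdot dw=0$. So the $dz_j$ are pointwise independent, as are the $dw_j$, and every $u$ can be written as
\begin{equation}\label{E:exp}
du=a\cdot dz+b\cdot dw
\end{equation}
with smooth $a,b\colon S\to\C^n$. We call $(a,b)$ an \emph{expansion} of $u$. For any function $\lam$ the pair $(a-\lam w,\,b-\lam z)$ is another expansion. Since $z\cdot w=1$, \emph{we may therefore prescribe the function $z\cdot a$ at will.}

Applying $d$ to \eqref{E:exp} gives two expressions for one 2-form:
\[
\omega:=d(a\cdot dz)=\sum_j da_j\wedge dz_j=\sum_j dw_j\wedge db_j.
\]
Contracting the first with $X$ and the second with $T$, we get
\begin{equation}\label{E:contract}
\omega(X,\,\cdot\,)=Xa\cdot dz,\qquad \omega(\,\cdot\,,T)=Tb\cdot dw.
\end{equation}

\begin{Prop}\label{P:crit}
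Let $S$ be simply-connected. Then $u$ is decomposable if and only if it has an expansion with $a$ CR and $b$ dual-CR.
\end{Prop}

\begin{proof}
If $u=f+g$ is a decomposition, write $df=a\cdot dz$ and $dg=b\cdot dw$. Then $\omega=ddf=0$, and \eqref{E:contract} gives $Xa=0$ and $Tb=0$ for all $X,T$.

Conversely, if $a$ is CR and $b$ is dual-CR, then by \eqref{E:contract} the kernel of $\omega$ contains $H'\oplus H''$. So $\omega$ descends to an alternating 2-form on a one-dimensional quotient, and must vanish. Hence $a\cdot dz=df$ for some $f$, and $d(u-f)=b\cdot dw$. Thus $f$ is CR and $u-f$ is dual-CR.
\end{proof}

Computing $\omega(X,T)$ in both ways from \eqref{E:contract} yields
\begin{equation}\label{E:sym}
Xa\cdot Tz=Tb\cdot Xw.
\end{equation}
Call an expansion \emph{balanced} if this common value is zero for all $X$ and $T$.

\begin{Lem}\label{L:bal}
For a balanced expansion, $Xa=\bigl(X(z\cdot a)\bigr)\,w$ and $Tb=\bigl(T(w\cdot b)\bigr)\,z$.
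\end{Lem}

\begin{proof}
The vectors $Tz$ fill out $w^\perp$, so $Xa=c\,w$ for a scalar $c$. Then $c=z\cdot Xa=X(z\cdot a)$. The second formula follows by exchanging $(z,a,X)$ with $(w,b,T)$.
\end{proof}

\section{Decomposability for $n=2$}\label{S:two}

Here $H''$ and $H'$ are spanned by $X=X_{12}$ and $T=T_{12}$. From \eqref{E:fields} we have $XTz=-z$ and $TXw=-w$. For any expansion of $u$ we have $Tu=a\cdot Tz$ and $Xu=b\cdot Xw$, so the product rule gives
\begin{equation}\label{E:two}
XTu=Xa\cdot Tz-z\cdot a,\qquad TXu=Tb\cdot Xw-w\cdot b.
\end{equation}

\begin{proof}[Proof of Theorem A]
If $u$ is decomposable, take the expansion of Proposition \ref{P:crit}. By \eqref{E:two}, $XTu=-z\cdot a$ is CR and $TXu=-w\cdot b$ is dual-CR. Hence $XXTu=0=TTXu$.

For the converse, choose the expansion with $z\cdot a=-XTu$. The first identity in \eqref{E:two} says that it is balanced, and the second then gives $w\cdot b=-TXu$. By Lemma \ref{L:bal},
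\[
Xa=-(XXTu)\,w,\qquad Tb=-(TTXu)\,z.
\]
So if $XXTu=0=TTXu$, then $a$ is CR and $b$ is dual-CR, and Proposition \ref{P:crit} applies.
\end{proof}

\section{Decomposability for $n>2$}\label{S:higher}

In higher dimensions a balanced expansion is all that we need.

\begin{Lem}\label{L:auto}
If $n>2$, every balanced expansion has $a$ CR and $b$ dual-CR.
\end{Lem}

\begin{proof}
Put $h=z\cdot a$, and let $X_1,X_2$ be sections of $H''$. Their bracket annihilates $z$, so it is also such a section. Lemma \ref{L:bal}, applied to all three fields, gives
\[
\bigl([X_1,X_2]h\bigr)\,w=[X_1,X_2]a=X_1\bigl((X_2h)\,w\bigr)-X_2\bigl((X_1h)\,w\bigr),
\]
which reduces to $(X_2h)\,X_1w=(X_1h)\,X_2w$. Given $X_1$ non-zero at $p$, we can choose $X_2$ so that $X_1w$ and $X_2w$ are independent at $p$, because $\dim z^\perp\ge2$. Hence $X_1h=0$, and so $X_1a=0$. The argument for $b$ is symmetric.
\end{proof}

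For distinct $j,k,\ell$ define, as in \cite{BG2},
\begin{equation}\label{E:Tt}
\Tt_{jk\ell}=z_jT_{\ell j}+z_kT_{\ell k}.
\end{equation}
By \eqref{E:fields}, any expansion of $u$ gives
\[
\Tt_{jk\ell}u=a\cdot\Tt_{jk\ell}z=s_{jk}\,a_\ell-w_\ell\,(z_ja_j+z_ka_k).
\]
Now $X_{jk}$ annihilates $z$, $w_\ell$ and $s_{jk}$, so it acts only on $a$ in this formula:
\begin{equation}\label{E:key}
X_{jk}\Tt_{jk\ell}u=s_{jk}\,X_{jk}a_\ell-w_\ell\,r_{jk},\qquad\text{where }\ r_{jk}=z_jX_{jk}a_j+z_kX_{jk}a_k.
\end{equation}

\begin{Lem}\label{L:scalar}
Suppose that $X_{jk}\Tt_{jk\ell}u=0$ for all distinct $j,k,\ell$, and choose the expansion with $z\cdot a=0$. At each point where \eqref{E:star} holds, there is a number $\lam$ such that $Xa=\lam\,Xw$ for all $X$.
\end{Lem}

\begin{proof}
Multiply \eqref{E:key} by $z_\ell$ and sum over $\ell\notin\{j,k\}$. Since $z\cdot X_{jk}a=0$ and $z\cdot w=1$, the result is
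\[
0=s_{jk}(-r_{jk})-(1-s_{jk})\,r_{jk}=-r_{jk}.
\]
By \eqref{E:key} and \eqref{E:star} it follows that $X_{jk}a_\ell=0$ whenever $j,k,\ell$ are distinct.

Fix $\ell$. As no $z_j$ is zero, the vectors $X_{jk}w=z_ke_j-z_je_k$ with $j,k\ne\ell$ span $\{\eta\in z^\perp\colon\eta_\ell=0\}$. So at the given point $Xw_\ell=0$ implies $Xa_\ell=0$, and there is a number $\lam_\ell$ with $Xa_\ell=\lam_\ell\,Xw_\ell$ for all $X$. Finally $0=r_{jk}=z_jz_k(\lam_j-\lam_k)$, so these numbers are all equal.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $u$ is decomposable, then Proposition \ref{P:crit} provides an expansion with $a$ CR, and the right side of \eqref{E:key} vanishes.

Conversely, suppose that the equations hold, and take $(a,b)$ and $\lam$ from Lemma \ref{L:scalar}. The function $\lam=(X_{12}a_1)/z_2$ is smooth, and
\[
X(a-\lam w)=-(X\lam)\,w.
\]
Since $w\cdot Tz=0$, the expansion $(a-\lam w,\,b-\lam z)$ is balanced. By Lemma \ref{L:auto} and Proposition \ref{P:crit}, $u$ is decomposable.
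\end{proof}

\begin{Add}\label{A:star}
Theorem B remains true without the hypothesis \eqref{E:star}.
\end{Add}

\begin{proof}
The hypothesis served only to produce a smooth $\lam$ on $S$ with $Xa=\lam\,Xw$ for all $X$.

The set $U\subset S$ where \eqref{E:star} holds is open and dense. Indeed, $\{z_j=0\}$ has real codimension two in $\C^n$, so it contains no non-empty open subset of $S$. For $\ell\notin\{j,k\}$, the derivative $X_{j\ell}s_{jk}$ equals $z_jz_\ell$ (or $2z_jz_\ell$ if $j=k$). So $s_{jk}$ cannot vanish on a non-empty open subset either.

With $a$ as in Lemma \ref{L:scalar}, define a smooth function on all of $S$ by
\[
\lam=\frac1{n-1}\sum_{j\ne k}w_k\,X_{jk}a_j,
\]
the sum being over ordered pairs. On $U$ this is the number given by that lemma, because $\sum_{j\ne k}w_k\,X_{jk}w_j=\sum_{j\ne k}w_kz_k=n-1$. By continuity, $Xa=\lam\,Xw$ throughout $S$.
\end{proof}

\begin{Remark}
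Convexity entered only through the non-degeneracy of the Levi form in Lemma \ref{L:iso}. All the results above therefore hold for simply-connected Levi non-degenerate hypersurfaces satisfying \eqref{E:origin}, if ``dual-CR'' is taken to mean ``annihilated by $H'$''. $\lozenge$
\end{Remark}

\section{The sphere and earlier work}\label{S:earlier}

On the unit sphere, dual-CR means conjugate-CR, and
\[
X_{jk}=z_k\frac{\dee}{\dee\bar z_j}-z_j\frac{\dee}{\dee\bar z_k},\qquad T_{jk}=\overline{X_{jk}}.
\]
In this case Theorems A and B amount to local characterizations of pluriharmonic boundary values due to Audibert \cite{Aud}. A third order global characterization on the ball had been found by Bedford \cite{Bed1}; see \cite[\S18.3]{Rud} for an account. The pluriharmonic problem on more general hypersurfaces was studied by Bedford and Federbush \cite{BeFe} and by Bedford \cite{Bed2}, and on abstract CR manifolds by Lee \cite{Lee}.

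Theorems A and B and the vector fields in them are due to Barrett and Grundmeier \cite{BG2}, who modeled Theorem B on Audibert's result. Our proof is indebted to earlier work in three further ways.

\begin{itemize}
\item The plan of obtaining $f$ as the primitive of a 1-form, after correcting that form by a multiple of the contact form, comes from \cite[Lemma 3.1]{Lee} by way of \cite[\S2]{BG2}. Here the correction is $\lam\,w\cdot dz$.
\item A 1-form with CR coefficients already appears in \cite[\S4]{BG1}, for circular hypersurfaces in $\C^2$. There $XXTu=0$ yields CR functions $f_1,f_2$ with $Tu=f_1w_1+f_2w_2$. A bracket computation using the rotation field then shows that $f_2\,dz_1-f_1\,dz_2$ is closed when also $TTXu=0$.
\item Lemma \ref{L:auto} takes over the role played in \cite{BG2} by \cite[Lemma 3.2]{Lee}, a vanishing result for closed 2-forms. Lemma \ref{L:scalar} is the counterpart of the last step in the proof of Theorem B in \cite{BG2}, where several constants of proportionality are shown to agree.
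\end{itemize}

The simplification comes from keeping both halves of \eqref{E:exp} and treating them symmetrically. Proposition \ref{P:crit} then gives closedness in every dimension with no computation, so the operators $d'$ and $d''$, the third vector field $\Upsilon$, and the coframe and structure equations of \cite{BG2} are not needed. The single identity \eqref{E:key} replaces the decomposition of 2-forms into types and the Taylor expansion argument used there to interpret $X_{jk}\Tt_{jk\ell}u$. Lemma \ref{L:iso} replaces the appeal to a projective normal form from \cite{Bar}.

\end{document}
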